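\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fq}{\FF_q}
\newcommand{\kb}{\overline{k}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
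\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ari}{\mathrm{ari}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\hgt}{ht}

\title[Gamma Values and Gauss Sums over Global Function Fields]{Comparing $\infty$-adic and $v$-adic Gamma Values over Global Function Fields}
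\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T.-W.~Chang showed that Thakur's Gauss sums define an algebra isomorphism between the normalized $\infty$-adic and $v$-adic arithmetic gamma values of $\Fq[\theta]$ at rational arguments. He predicted the same for the geometric and two-variable gamma functions. We construct one isomorphism for all three functions, over every global function field, with the arithmetic argument ranging over the whole of $\ZZ_p$. Up to roots of unity, it is given by explicit monomials in Gauss sums and cyclotomic units, or in their analogs for a general base. We also show that the geometric argument cannot be allowed to be an algebraic irrational.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Gamma values at two different places lie in different fields, so a comparison between them has to go through the algebraic relations that they satisfy. For algebraic monomials in Euler's gamma function, such a comparison was made by Gross and Koblitz \cite[Theorem 4.6]{GK79} on the basis of a theorem of Deligne. Thakur \cite[Theorem 4.6]{Tha91} found an analog for the arithmetic gamma function of $\Fq[\theta]$.

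Recently, T.-W.~Chang \cite{Cha26} passed from single monomials to algebras. He normalized the arithmetic gamma values of $\Fq[\theta]$ at $y\in\QQ\cap\ZZ_p$, both at $\infty$ and at a finite place $v$. He then proved that sending each $\infty$-adic value to its $v$-adic counterpart times a monomial in Thakur's Gauss sums defines an isomorphism of algebras over $\overline{\Fq(\theta)}$. In \cite[Remark 1.2.2]{Cha26} he predicts a similar theorem for the geometric and two-variable gamma functions, involving the geometric Gauss sums of \cite{Cha25}.

We prove this prediction. We also remove two restrictions that are already present in the arithmetic case: the base ring need not be $\Fq[\theta]$, and $y$ need not be rational.

\subsection{The main result}

Let $k$ be a global function field of characteristic $p$ with constant field $\Fq$. Let $\infty$ and $v$ be distinct places of $k$, of degrees $\delta$ and $d$. The letter $w$ always stands for one of these two places. Let $A\subseteq k$ be the ring of functions regular away from $\infty$, and $A_{(v)}$ its localization at the prime $v$. We fix embeddings of an algebraic closure $\kb$ into the completed algebraic closures $\CC_\infty$ and $\CC_v$ of $k_\infty$ and $k_v$. For $y\in\ZZ_p$ we write $y=\sum y_iq^i$ with $0\le y_i<q$.

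For $x\in A_{(v)}$ and $y\in\ZZ_p$, consider the formal product
$$
\prod_{i\ge0}\prod_a (x+a)^{y_i},
$$
where $a$ runs through the monic elements of $A$ such that $\ord_\infty a=-i$ and $x+a$ is prime to $v$. It has a regularized value $\bP_w(x,y)\in\CC_w^\times$ at each of the two places (Definition \ref{defn-gamma}). The arithmetic gamma function corresponds to $x=0$. The geometric and two-variable functions correspond to monomials in these values.

\begin{thm}[see Theorem \ref{thm-main}]\label{thm-intro}
There is a $\kb$-algebra isomorphism
$$
\kb\bigl[\bP_\infty(x,y)\bigm| x\in A_{(v)},\ y\in\ZZ_p\bigr]
\xrightarrow{\ \sim\ }
\kb\bigl[\bP_v(x,y)\bigm| x\in A_{(v)},\ y\in\ZZ_p\bigr]
$$
which sends $\bP_\infty(x,y)$ to $\bP_v(x,y)\,G(x,y)\,S(x,y)$. Up to roots of unity, $G(x,y)$ and $S(x,y)$ are the explicit monomials of Definition \ref{defn-GS} in torsion points of rank one Drinfeld modules attached to $v$ and to $\infty$, respectively.
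\end{thm}

For example, let $A=\Fq[\theta]$. Suppose that $x\notin A$, that $(v^\ell-1)x\in A$, and that $y=\sum_{j<d\ell}y_jq^j/(1-q^{d\ell})$. Then, up to roots of unity,
$$
G(x,y)=\prod_{j=0}^{d\ell-1}\Bigl(\frac{g_j}{\cG_j(x)}\Bigr)^{y_j/\ell},
\qquad
S(x,y)=\Bigl(\frac{\be(x)}{\be(v^{\ell-1}x)}\Bigr)^{\frac{y_0+\dots+y_{d\ell-1}}{(q-1)d\ell}}.
$$
Here $g_j$ and $\cG_j(x)$ are the Gauss sums of Thakur and of Chang, and $\be(x)$ is the Carlitz torsion point attached to $x$ (Proposition \ref{prop-polynomial}). The factor $S$ comes from the sine in the $\infty$-adic reflection formula. It is trivial in the situation of \cite{Cha26}, and it may be absorbed into the normalization of $\bP_\infty$.

\begin{rem}
The hypothesis $x\in k$ cannot be dropped. For $A=\Fq[\theta]$, no choice of algebraic factors gives an isomorphism once the $\Fq^\times$-multiples of an algebraic irrational $x$ are admitted (Proposition \ref{prop-sharp}).
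\end{rem}

\begin{rem}
We have no closed formula for the roots of unity in Theorem \ref{thm-intro}. They are obtained by extending a character of the group of monomial relations. For irrational $y$ the definitions also involve two auxiliary linear functionals, and the theorem holds for every choice of these.
\end{rem}

\subsection{Outline of the paper}

Section \ref{sec-values} contains the definitions, the precise theorem, and a comparison with \cite{Cha26}. In \S\ref{subsec-prelim} we rewrite gamma values as products over ideals. In \S\ref{subsec-monomial} we evaluate, at both places, a class of monomials that we call null. In \S\ref{subsec-products} and \S\ref{subsec-transcendence} we show, by one argument for both places, that a shortest linear relation involves only monomials whose quotients are null. The isomorphism is constructed in \S\ref{subsec-iso}, and the statements about $\Fq[\theta]$ are proved in \S\ref{subsec-polynomial}.

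\section{Normalized gamma values}\label{sec-values}

\subsection{Gamma functions}

\subsubsection{Definitions}

Fix a sign function $\sgn:k_\infty^\times\to\FF_{q^\delta}^\times$ and a nonempty subset $\Sigma\subseteq\FF_{q^\delta}^\times$. An element is \emph{monic} if its sign lies in $\Sigma$. The usual choices for $\Sigma$ are $\{1\}$ and a set of representatives modulo $\Fq^\times$. Let $A_{+,i}$ be the set of monic $a\in A$ with $\ord_\infty a=-i$. For a $v$-adic integer $a$, put $a^\flat=a$ if $a$ is a unit and $a^\flat=1$ otherwise.

When $A=\Fq[\theta]$, ``monic'' has its usual meaning and we identify $v$ with its monic generator. The functions of Goss and Thakur (see \cite{Tha91} and \cite[Chapter 9]{Gos96}), in their factorial normalization, are then
\begin{align*}
\Pi_\infty^{\ari}(y)&=\prod_{i\ge0}\Bigl(\prod_{a\in A_{+,i}}\frac{a}{\theta^i}\Bigr)^{y_i},&
\Pi_\infty^{\geo}(x,y)&=\prod_{i\ge0}\Bigl(\prod_{a\in A_{+,i}}\frac{a}{x+a}\Bigr)^{y_i},\\
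\Pi_v^{\ari}(y)&=\prod_{i\ge0}\Bigl(-\prod_{a\in A_{+,i}}a^\flat\Bigr)^{y_i},&
\Pi_v^{\geo}(x,y)&=\prod_{i\ge0}\Bigl(\prod_{a\in A_{+,i}}\frac{a^\flat}{(x+a)^\flat}\Bigr)^{y_i}.
\end{align*}
The geometric function is $\Pi_w^{\geo}(x,1/(1-q))$, and Thakur's form of the two-variable function is $\Pi_w^{\geo}(x,y)/\Pi_w^{\ari}(y)$.

\subsubsection{Transcendence results}

For $A=\Fq[\theta]$ and rational arguments, the algebraic relations at $\infty$ were determined by Anderson--Brownawell--Papanikolas \cite{ABP04} in the geometric case, by Chang--Papanikolas--Thakur--Yu \cite{CPTY10} in the arithmetic case, and by Wei \cite{Wei22} in the two-variable case. At $v$, the arithmetic case is due to Chang--Wei--Yu \cite{CWY24} and, independently, to Adam (see the account in \cite{CWY24}). The geometric case at $v$ is stated as a conjecture in \cite[Conjecture 6.3.5]{Wei26}. For irrational $y$, Mend\`es France and Yao \cite{MY97} proved that each $\Pi^{\ari}_\infty(y)$ is transcendental. These results do not cover the range of Theorem \ref{thm-intro}, so we prove directly the independence statement that we need.

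\subsection{The normalization}

\subsubsection{Regularized limits}

Let $\mu=\overline{\FF}_q^\times$, and write $a\doteq b$ if $a/b\in\mu$. The group $\CC_w^\times/\mu$ is a $\QQ$-vector space, so rational powers are unambiguous in it. For a fractional ideal $\fb$ of $A$, choose $n\ge1$ and $b$ with $\fb^n=bA$, and put $[\fb]=b^{1/n}\in\kb^\times/\mu$.

The element $\varpi=[v]$ has zeros only above $v$ and poles only above $\infty$. We use it as a uniformizer at both places. Let $\nu_w:\CC_w^\times\to\QQ$ be the multiple of $\ord_w$ with $\nu_w(\varpi)=1$. For $a\in\CC_w^\times$ there is a unique one-unit $\ang{a}_w$ such that $a\doteq\ang{a}_w\varpi^{\nu_w(a)}$.

Fix a $\QQ$-linear map $\rho:\QQ_p\to\QQ$ with $\rho(1)=1$. If $\ang{a_n}_w\to u$ in $\CC_w$ and $\nu_w(a_n)\to s$ in $\QQ_p$, we put
$$
\Lim_w a_n:=u\,\varpi^{\rho(s)}\in\CC_w^\times/\mu.
$$
This operation commutes with products and rational powers. It agrees with the ordinary limit when that limit exists and is nonzero. Interpolating the degree $p$-adically is an idea of Thakur \cite[Section 3]{Tha91}.

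\begin{defn}\label{defn-gamma}
For $x\in A_{(v)}$ and $y\in\ZZ_p$, the \emph{normalized gamma value} $\bP_w(x,y)\in\CC_w^\times$ is any fixed representative of
$$
\Lim_w\prod_{i<n}\Bigl(\prod_{a\in A_{+,i}}(x+a)^\flat\Bigr)^{y_i}.
$$
\end{defn}

The limit exists by Lemma \ref{lem-convergence}. The map $\rho$ plays no role if $w=v$ or if $y$ is rational, because $s$ is then rational.

\subsubsection{The case of a polynomial ring}\label{subsubsec-dictionary}

Let $A=\Fq[\theta]$ and $\partial_vy=\sum y_{i+d}q^i$. Then
$$
\bP_v(0,y)\doteq\Pi_v^{\ari}(y),\qquad \bP_v(0,y)/\bP_v(x,y)\doteq\Pi_v^{\geo}(x,y).
$$
If $x,x'\in A_{(v)}$ have negative degree and $vx'\equiv x \bmod A$, then the multiples of $v$ in $x+A_{+,i}$ form the set $v(x'+A_{+,i-d})$ for $i\ge d$. Hence $\bP_\infty(0,y)/\bP_\infty(x,y)$ equals $\Pi_\infty^{\geo}(x,y)/\Pi_\infty^{\geo}(x',\partial_vy)$ up to a factor in $k^\times\mu$. For the same reason, if $y$ is rational, the normalized values of \cite{Cha26} satisfy
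$$
\bP_w^{\ari}(y)\doteq\bP_w(0,y)\,v^{\partial_vy}\qquad(w=\infty,v).
$$

\subsection{The main result}

\subsubsection{Torsion points}

Let $A^w\subseteq k$ be the ring of functions regular away from $w$. A fractional ideal $\fc$ of $A^w$ is a lattice in $\CC_w$, with exponential $\exp_\fc(z)=z\prod_{0\ne c\in\fc}(1+z/c)$. By Hayes' theory of sign normalization (\cite{Hay85}, \cite[Chapter 7]{Gos96}), there is $\tilde\pi_\fc\in\CC_w^\times$ such that the Drinfeld $A^w$-module with lattice $\tilde\pi_\fc\fc$ is defined over $\kb$ and has leading coefficients in $\mu$. If $Y\subseteq k^\times$ is a finite disjoint union of cosets $x_j+\fc$, we put
$$
\lambda_w(Y):=\prod_j\tilde\pi_\fc\exp_\fc(x_j)\in\kb^\times/\mu.
$$
Each factor is a torsion point of that module. By Lemma \ref{lem-torsion}, the product depends only on $Y$ and is unchanged when $Y$ is multiplied by an element of $k^\times$.

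\subsubsection{The Gauss sums map}\label{subsubsec-gauss}

Let $A[v^{-1}]$ be the ring of functions regular away from $\infty$ and $v$. For $x\in A_{(v)}$ and $j\ge0$, put
\begin{align*}
g_j(x)&:=\lambda_v\bigl(\{a\in x+A[v^{-1}]\mid a\text{ monic},\ \ord_\infty a=-j\}\bigr)^{-1},\\
s(x)&:=\lambda_\infty\bigl(\{a\in x+A\mid \ord_va=0\}\bigr)\cdot
\begin{cases}1,&x\notin A,\\ \varpi^{-1},&x\in A.\end{cases}
\end{align*}
For $\Fq[\theta]$ the $g_j(x)$ are quotients of Gauss sums, and in general we use them as a substitute, following \cite{Hay85}.

Choose $\ell\ge1$ and a generator $u_x$ of $v^\ell$ such that $\sgn u_x=1$ and $(u_x-1)x\in A$. Put $m=-\ord_\infty u_x$. Multiplication by $u_x$ shows that $g_{j+m}(x)=g_j(x)$.

Finally, fix a \emph{mean} $\Av$: a shift-invariant $\QQ$-linear functional, with $\Av(1)=1$, on the rational sequences that take finitely many values. For example, compose a Banach limit with a $\QQ$-linear projection $\mathbb{R}\to\QQ$. On an eventually periodic sequence, every mean gives the average over a period.

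\begin{defn}\label{defn-GS}
Let $\alpha_j(y)$ be the mean of the sequence whose $i$-th term is $y_i$ if $i\equiv j\bmod m$, and $0$ otherwise. Let $\alpha(y)$ be the mean of $(y_i)$. We define elements of $\kb^\times/\mu$ by
$$
G(x,y):=\prod_{j=0}^{m-1}g_j(x)^{d\alpha_j(y)/\delta},
\qquad
S(x,y):=s(x)^{\#\Sigma\cdot\alpha(y)/(q^\delta-1)}.
$$
\end{defn}

By additivity of the mean, $G(x,y)$ does not depend on $u_x$.

\begin{thm}\label{thm-main}
Representatives of $G(x,y)$ and $S(x,y)$ in $\kb^\times$ can be chosen so that
$$
\bP_\infty(x,y)\longmapsto\bP_v(x,y)\,G(x,y)\,S(x,y)
$$
defines a $\kb$-algebra isomorphism
$$
\kb\bigl[\bP_\infty(x,y)\bigm| x\in A_{(v)},\ y\in\ZZ_p\bigr]
\xrightarrow{\ \sim\ }
\kb\bigl[\bP_v(x,y)\bigm| x\in A_{(v)},\ y\in\ZZ_p\bigr].
$$
\end{thm}

Passing to fraction fields and restricting, one obtains an isomorphism for any family of monomials in these values, such as the geometric or the two-variable values with a given denominator.

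\subsubsection{A comparison with Chang's isomorphism}

Let $A=\Fq[\theta]$, let $C$ be the Carlitz module, and put $\be(x)=\tilde\pi_A\exp_A(x)$, where $\tilde\pi_A$ is the Carlitz period. Let $g_j$, for $j$ modulo $d$, be Thakur's Gauss sums. We need only the following consequence of his Gross--Koblitz formula \cite[Theorem VI]{Tha88}:
\begin{equation}\label{eq-thakur}
\Pi_v^{\ari}\Bigl(\frac{q^j}{1-q^d}\Bigr)\doteq\frac{v^{q^j/(q^d-1)}}{g_j}\qquad(0\le j<d).
\end{equation}
Suppose that $(v^\ell-1)x\in A$. For $z\in\FF_{q^{d\ell}}$, let $\omega(z)\in\CC_v$ be the root of $C_{v^\ell-1}$ with the same reduction as $z$. The geometric Gauss sum of \cite{Cha25} and its conjugates under the Frobenius of the constant field are
$$
\cG_j(x)=1+\sum_{z\in\FF_{q^{d\ell}}^\times}z^{-q^j}\,C_{(v^\ell-1)x}(\omega(z)).
$$
They equal $1$ for $x\in A$. For $x\notin A$ they are nonzero, by the reflection formula $\prod_{\epsilon\in\Fq^\times}\prod_{j<d\ell}\cG_j(\epsilon x)=v^\ell$ of \cite{Cha25}.

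\begin{prop}\label{prop-polynomial}
For $A=\Fq[\theta]$ we have $g_j(x)\doteq g_j/\cG_j(x)$. Moreover, $s(x)\doteq1$ if $x\in A$, and $s(x)\doteq\be(x)/\be(v^{\ell-1}x)$ otherwise.
\end{prop}

Together with \S\ref{subsubsec-dictionary}, this shows that the case $x=0$, $y\in\QQ$ of Theorem \ref{thm-main} is the isomorphism of \cite{Cha26}, up to roots of unity and subject to the following remark.

\begin{rem}
The factor $G^{\ari}(y)$ of \cite{Cha26} is defined through a fractional part, so it equals $1$ at negative integers. At these arguments the digits have to be read as $q-1$, as they are in Definition \ref{defn-GS}. Indeed, $\bP^{\ari}_\infty(-1)=1$ and $\bP^{\ari}_v(-1)\doteq v^{-1}$, so the factor must be $G(0,-1)\doteq v$.
\end{rem}

Definition \ref{defn-gamma} also makes sense when $x$ is a $v$-adic integer of $k_v$ that is algebraic over $k$. Theorem \ref{thm-main} does not extend to such $x$.

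\begin{prop}\label{prop-sharp}
Let $A=\Fq[\theta]$, and let $x\in\kb\cap k_v$ satisfy $\ord_vx\ge0$ and $x\notin k$. Then $\prod_{\epsilon\in\Fq^\times}\bP_w(\epsilon x,1/(1-q))$ is algebraic for $w=v$ and transcendental for $w=\infty$.
\end{prop}

\section{Proof of the main result}

\subsection{Preliminary lemmas}\label{subsec-prelim}

We write $L(E)$ for the Riemann--Roch space of a divisor $E$.

\begin{lem}\label{lem-convergence}
Let $F/k_w$ be a finite extension, and let $E_n$ be divisors of $k$ with $\deg E_n\to\infty$. Let $Y_n\subseteq F^\times$ be finite sets, stable under translation by $L(E_n)$, such that $\ord_wa<-\ord_wE_n$ for all $a\in Y_n$. Then $\Lim_w\prod_{a\in Y_n}a=1$.
\end{lem}

\begin{proof}
Fix $t\ge1$. For large $n$, the order of $L(E_n-tw)$ is divisible by $p^t$. Splitting $Y_n$ into cosets of this space, we write the product as $b^{p^t}b'$ with $b\in F^\times$ and $\ord_w(b'-1)\ge t$. The group $\nu_w(F^\times)$ is cyclic, and $\ang{F^\times}_w$ lies in the one-units of a fixed local field. The lemma follows on letting $t\to\infty$.
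\end{proof}

The next lemma is a form of the known product formulas for periods and Stark units; compare \cite[Section 3]{Tha91} and \cite{DM09}.

\begin{lem}\label{lem-torsion}
Let $Y\subseteq k^\times$ be a finite union of cosets of a fractional ideal $\fc$ of $A^w$, and put $Y_n=\{a\in Y\mid\ord_wa\ge-n\}$. Then $\#Y_n\to0$ in $\ZZ_p$, and
$$
\Lim_w\prod_{a\in Y_n}a=\lambda_w(Y).
$$
If $w'$ is the other place and $\ord_{w'}$ is bounded on $Y$, then $\Lim_{w'}\prod_{a\in Y_n}a=1$.
\end{lem}

\begin{proof}
The set $Y_n$ is stable under $\fc_n=\{c\in\fc\mid\ord_wc\ge-n\}$. This gives the first assertion. It also gives the last one, by Lemma \ref{lem-convergence}, after shrinking $\fc$ at $w'$.

Lemma \ref{lem-convergence} applies at $w$ to the sets $\fc_n\setminus\fc_{n-1}$, so $\Omega=\Lim_w\prod_{0\ne c\in\fc_n}c$ exists. For $x\in k\setminus\fc$ we then have
\begin{equation}\label{eq-coset}
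\Lim_w\prod_{c\in\fc_n}(x+c)=\Omega\exp_\fc(x).
\end{equation}
It remains to show that $\Omega\doteq\tilde\pi_\fc$. Let $b\in A^w$ be nonconstant. Since $\#(\fc_n\setminus0)\to-1$ in $\ZZ_p$, replacing $\fc$ by $b^{-1}\fc$ multiplies $\Omega$ by $b$. By \eqref{eq-coset}, this means that $\prod_x\Omega\exp_\fc(x)\doteq b$, where $x$ runs through the nonzero classes in $b^{-1}\fc/\fc$. The product of the nonzero $b$-torsion points $\tilde\pi_\fc\exp_\fc(x)$ is also $\doteq b$, because the leading coefficients lie in $\mu$. As $\CC_w^\times/\mu$ is torsion-free, $\Omega\doteq\tilde\pi_\fc$.
\end{proof}

\subsubsection{Products over ideals}\label{subsubsec-ideals}

Let $I$ be the group of fractional ideals of $A$ prime to $v$, and $I^+$ the set of integral ones. Define a $\QQ$-linear map
$$
\iota_w:I\otimes\QQ_p\to\CC_w^\times/\mu,\qquad \iota_w(\fb\otimes s)=\Lim_w[\fb]^{s_n}\quad(s_n\in\QQ,\ s_n\to s).
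$$
On $I\otimes\QQ$, the maps $\iota_\infty$ and $\iota_v$ take the same values in $\kb^\times/\mu$.

For $\ff\in I^+$, let $\Cl_\ff$ be the group of fractional ideals prime to $\ff$, modulo the ideals $aA$ such that $a\equiv1\bmod\ff$ and $a$ is a one-unit at $\infty$. The degree maps $\Cl_\ff$ onto $\ZZ$ with finite kernel. Let $\cM_\ff$ be the space of functions $\Cl_\ff\to\QQ$ taking finitely many values, and put $\cM=\bigoplus_\ff\cM_\ff$. For $\Phi=(\Phi_\ff)\in\cM$ and $\fb\in I^+$, let $\Phi(\fb)$ be the sum of the $\Phi_\ff(\fb)$ over those $\ff$ that are prime to $\fb$. Put
$$
\Pi_w(\Phi)=\Lim_w\prod_{\substack{\fb\in I^+\\ \deg\fb<n}}[\fb]^{\Phi(\fb)},
\qquad
\#\Phi=\sum_{\fb\in I^+}\Phi(\fb)\in\QQ_p.
$$
Sums and products over ideals are always grouped by degree.

To prove convergence, let $\Phi\in\cM_\ff$ and identify ideals with divisors prime to $\infty$. Let $\fm$ be the divisor $\ff+\infty+v$, and let $\fo$ be a divisor of degree one prime to $\fm$. Let $E$ run through representatives of the finitely many ray classes modulo $\fm$ of degree $\operatorname{genus}(k)-1+\deg\fm$. For large $N$, the set
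$$
Y(E,N)=\{a\in L(E+N\fo)\mid a\equiv1\bmod\fm\}
$$
is a coset of the $N$-dimensional space $L(E+N\fo-\fm)$. The ideals in $I^+$ that are prime to $\ff$ and have degree $N+\deg E$ are partitioned into the \emph{packets} $\{\dv(a)+E+N\fo\mid a\in Y(E,N)\}$. A packet has $q^N$ elements, $\Phi$ is constant on it, and
\begin{equation}\label{eq-packet}
\prod_{\fb\text{ in the packet}}[\fb]\doteq[E+N\fo]^{q^N}D(E,N),
\qquad D(E,N):=\prod_{a\in Y(E,N)}a.
\end{equation}
Convergence now follows from Lemma \ref{lem-convergence}.

\subsubsection{Gamma values as products over ideals}\label{subsubsec-Phi}

Let $H_v\subseteq\Cl_\ff$ be the subgroup generated by $v$. Let $H_\infty$ consist of the classes of the ideals $aA$ with $a\equiv1\bmod\ff$. Both subgroups have finite index.

Let $x\in A_{(v)}$ and $\ff=\{b\in A\mid bx\in A\}$. For $i\in\ZZ$ and $\epsilon\in\FF_{q^\delta}^\times$, choose $a\in k^\times$ of sign $\epsilon$ with $\ord_\infty a=-i$, such that $a-x$ is integral at the primes dividing $\ff$. The class $c_{i,\epsilon}\in\Cl_\ff$ of $a\ff$ does not depend on $a$. Its integral ideals correspond bijectively to those such $a$ that lie in $x+A$. The classes $c_{i,\epsilon}$ fill out one coset $\kappa$ of $H_\infty$. Each class is obtained $r_x$ times, where $r_x=1$ if $x\notin A$ and $r_x=q-1$ if $x\in A$. Put
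$$
\Phi_{x,y}=\sum_{i\ge0}\sum_{\epsilon\in\Sigma}y_i\one_{c_{i,\epsilon}}\in\cM_\ff.
$$
For large $i$, the set $x+A_{+,i}$ consists of the monic $a\in x+A$ with $\ord_\infty a=-i$. Therefore
\begin{equation}\label{eq-gamma-ideal}
\bP_w(x,y)\doteq\Pi_w(\Phi_{x,y})\,\iota_w(\beta_{x,y})
\end{equation}
for some $\beta_{x,y}\in I\otimes\QQ_p$ that is independent of $w$. Indeed, $\beta_{x,y}$ is $\ff\otimes(-\#\Phi_{x,y})$, corrected by a principal ideal that accounts for finitely many $i$.

\subsection{Monomial relations of normalized gamma values}\label{subsec-monomial}

For $\Phi\in\cM_\ff$, take the average of $\Phi$ over each block $\{c\mid i\delta\le\deg c<(i+1)\delta\}$ with $i\ge0$, and let $\Av(\Phi)$ be the mean of this sequence. This functional is invariant under translation by $\Cl_\ff$. We extend it $\overline\QQ$-linearly, and it then vanishes on nontrivial characters of finite order. Hence
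$$
\pr_w\Phi=\sum_{\psi}\Av(\Phi\psi^{-1})\,\psi\qquad(\psi\text{ a character of }\Cl_\ff/H_w)
$$
defines two commuting projections. On a coset $\kappa'$ of $H_w$, the value of $\pr_w\Phi$ is the rational number $[\Cl_\ff:H_w]\Av(\Phi\one_{\kappa'})$. We let $\pr_w$ act on $\cM$ componentwise, and put
$$
\Phi^\circ=(1-\pr_\infty)(1-\pr_v)\Phi.
$$

\begin{prop}[Gross--Koblitz and reflection relations]\label{prop-gk}
Let $\Phi=\Phi_{x,y}$. Then $\Pi_w(\Phi-\Phi^\circ)$ is algebraic for both $w$, and
$$
\Pi_\infty(\Phi-\Phi^\circ)=\Pi_v(\Phi-\Phi^\circ)\,G(x,y)\,S(x,y)\quad\text{in }\kb^\times/\mu.
$$
\end{prop}

\begin{proof}
We have $\Phi-\Phi^\circ=\pr_v\Phi+(1-\pr_v)\pr_\infty\Phi$. Let $n_\ff$ be the number of classes of degree zero. A block contains $\delta n_\ff$ classes. The indices of $H_v$ and $H_\infty$ are $dn_\ff$ and $\delta n_\ff r_x/(q^\delta-1)$. Moreover, $c_{i+m,\epsilon}=c_{i,\epsilon}v^\ell$ in the notation of \S\ref{subsubsec-gauss}. It follows that
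$$
\pr_v\Phi=\frac d\delta\sum_{j=0}^{m-1}\alpha_j(y)\Psi_j,
\qquad
\pr_\infty\Phi=\frac{\#\Sigma\cdot\alpha(y)}{q^\delta-1}\,\Psi,
$$
where $\Psi_j=\sum_{\epsilon\in\Sigma}\one_{c_{j,\epsilon}H_v}$ and $\Psi=r_x\one_\kappa$.

Let $a$ run through the set that defines $g_j(x)$. Then $a\ff v^{-\ord_va}$ takes each value $\fb\in I^+$ exactly $\Psi_j(\fb)$ times, and truncating by $\deg\fb$ is the same as truncating by $\ord_va$. Put $\lambda=g_j(x)^{-1}$. Lemma \ref{lem-torsion} gives
$$
\Pi_v(\Psi_j)=\lambda\varpi^{-\nu_v(\lambda)},\qquad\Pi_\infty(\Psi_j)=\varpi^{-\nu_v(\lambda)}.
$$
So $\pr_v\Phi$ contributes algebraic values whose quotient is $G(x,y)$.

Next, let $j\ge0$ and let $a$ run through the elements of $x+A$ with $\ord_va=j$. Then $a\ff v^{-j}$ runs $r_x$ times through the ideals of $I^+$ in $\kappa v^{-j}$. Since $v^\ell\in H_\infty$, we have $\ell\pr_v\Psi=\sum_{0\le j<\ell}r_x\one_{\kappa v^{-j}}$. Lemma \ref{lem-torsion} now gives $\Pi_v(\Psi)=\Pi_v(\pr_v\Psi)=1$ and
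$$
\Pi_\infty(\Psi)=\lambda_\infty(\{a\in x+A\mid\ord_va=0\}),
\qquad
\Pi_\infty(\pr_v\Psi)^\ell=\lambda_\infty(Y\setminus u_xY),
$$
where $Y=(x+A)\setminus\{0\}$. With $Y_n=\{a\in Y\mid\ord_\infty a\ge-n\}$, the last number is
$$
\Lim_\infty\Bigl(u_x^{-\#Y_{n-m}}\prod_{a\in Y_n\setminus Y_{n-m}}a\Bigr)=\Lim_\infty u_x^{-\#Y_{n-m}}
$$
by Lemma \ref{lem-convergence}. This is $1$ if $x\notin A$, and $u_x\doteq\varpi^\ell$ if $x\in A$. Thus $(1-\pr_v)\Psi$ has the value $s(x)$ at $\infty$ and the value $1$ at $v$, which accounts for $S(x,y)$.
\end{proof}

\begin{defn}
An element $\Phi\in\cM$ is \emph{null} if the sums
$$
\Theta\Phi(\fp):=\sum_{\fc\in I^+}\Phi(\fp\fc)\in\QQ_p
$$
tend to $0$ as the degree of the prime $\fp$ tends to infinity.
\end{defn}

This condition does not involve the choice of $w$.

\begin{prop}[Distribution relations]\label{prop-null}
If $\Phi$ is null, there is $\beta\in I\otimes\QQ_p$ such that $\Pi_w(\Phi^\circ)=\iota_w(\beta)$ for both $w$.
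\end{prop}

\begin{proof}
Fix an embedding $\overline\QQ\subseteq\overline\QQ_p$. Consider the primitive characters attached to the characters of finite order of the groups $\Cl_\ff$. Choose representatives $\chi$ for them modulo twists by $\zeta^{\deg}$, with $\zeta$ a root of unity, taking the trivial character as one of them. Fourier expansion in each degree gives
$$
\Phi_\ff(c)=\sum_\chi\chi(c)\,\phi_{\ff,\chi}(\deg c)\qquad(\deg c\ge0),
$$
where $\chi$ runs through the representatives defined on $\Cl_\ff$, and each sequence $\phi_{\ff,\chi}$ takes finitely many values. Let $\sigma$ be the shift, $(\sigma\phi)(n)=\phi(n+1)$, and put
$$
\phi_\chi=\sum_\ff\ \prod_{\fp\mid\ff}\bigl(1-\chi(\fp)\sigma^{\deg\fp}\bigr)\phi_{\ff,\chi}.
$$
Define $\phi_{\ff,\chi}^\circ$ and $\phi^\circ_\chi$ in the same way from $\Phi^\circ$.

We first show that $\phi_\chi^\circ$ has finite support. Let
$$
L(\chi,t)=\sum_{\fc\in I^+}\chi(\fc)t^{\deg\fc}=(1-\chi(\infty)t^\delta)(1-\chi(v)t^d)L_k(\chi,t),
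$$
where $L_k$ is the complete $L$-function and $\chi(\infty)=0$ if $\chi$ is ramified at $\infty$. By Weil's theorem, $B_\chi(t)=(1-qt)L(\chi,t)$ is a polynomial, and its zeros that are roots of unity lie in
$$
Z_\chi=\{\zeta\mid\chi(\infty)\zeta^\delta=1\text{ or }\chi(v)\zeta^d=1\}.
$$
For primes of large degree,
$$
\Theta\Phi(\fp)=\sum_\chi\chi(\fp)\,\bigl(L(\chi,\sigma)\phi_\chi\bigr)(\deg\fp).
$$
For a fixed modulus, every ray class of large degree contains a prime. By orthogonality, each sequence $L(\chi,\sigma)\phi_\chi$ therefore tends to $0$, and so does $B_\chi(\sigma)\phi_\chi$. The latter takes finitely many values, so it is eventually zero. A linear recurrent sequence with finitely many values is eventually periodic. Hence $\phi_\chi$ is the sum of a finitely supported sequence and a linear combination of the sequences $(\zeta^n)$ with $\zeta\in Z_\chi$.

The twist $\chi\zeta^{\deg}$ is trivial on $H_\infty$ or on $H_v$ exactly when $\zeta\in Z_\chi$. So $\phi^\circ_{\ff,\chi}$ is the image of $\phi_{\ff,\chi}$ under the operator
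$$
\phi\longmapsto\phi-\sum_{\zeta\in Z_\chi}\Av'\bigl((\phi(n)\zeta^{-n})_n\bigr)\,(\zeta^n)_n,
$$
where $\Av'$ is the mean of the averages over blocks of length $\delta$. This operator is independent of $\ff$ and commutes with $\sigma$, so it sends $\phi_\chi$ to $\phi^\circ_\chi$. Thus $\phi^\circ_\chi$ has finite support.

Now tensor $\Pi_w$, $\iota_w$ and $\#$ with $\overline\QQ$ over $\QQ$. For a sequence $\phi$, write $\chi\phi$ for the function $\fb\mapsto\chi(\fb)\phi(\deg\fb)$ on $I^+$. By inclusion and exclusion, its restriction to the ideals prime to $\ff$, extended by zero, is
$$
\fb\longmapsto\sum_{\fd\mid\ff,\ \fd\mid\fb}\mu_A(\fd)\chi(\fd)\,(\chi\,\sigma^{\deg\fd}\phi)(\fb/\fd),
$$
where $\mu_A$ is the M\"obius function. Replacing a function $\Psi$ by $\fb\mapsto\Psi(\fb/\fd)$ multiplies its regularized product by $\iota_w(\fd\otimes\#\Psi)$. Hence $\Pi_w(\Phi^\circ)=\iota_w(\beta_0)\prod_\chi\Pi_w(\chi\phi_\chi^\circ)$ with $\beta_0$ independent of $w$. Each $\Pi_w(\chi\phi^\circ_\chi)$ is a finite product. So $\Pi_w(\Phi^\circ)=\iota_w(\beta)$ for some $\beta\in\overline\QQ\otimes_\QQ(I\otimes\QQ_p)$ that is independent of $w$. Applying a $\QQ$-linear projection $\overline\QQ\to\QQ$ completes the proof.
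\end{proof}

\subsection{Infinite products in algebraic groups}\label{subsec-products}

We now develop a variant of Mahler's method. Its use for periods in characteristic $p$ goes back to Denis \cite{Den00}; see also \cite{Fer18}. As in the work of Loxton and van der Poorten \cite{LP77}, the functional equation is allowed to change at each step.

Fix $w$. Let $K\subseteq\kb$ be a finite separable extension of $k$ whose constant field $\FF_Q$, with $Q=q^e$, is also its residue field in $\CC_w$. Every finite separable extension is contained in such a field. The completion of $K$ is $K_w=\FF_Q((\pi))$ with $\pi\in K$, and we write $\ord$ for its normalized valuation. The height $\hgt(a)$ of $a\in K$ is the degree over $\FF_Q$ of its polar divisor. Put $z_n=\pi^{Q^n}$.

Let $K\{z\}\subseteq K[[z]]$ be the ring of series that converge near $0$ in $K_w$, and let $\cF$ be its fraction field. For $b\in K_w$, let $b(z)\in\FF_Q((z))$ be its expansion, so that $b(z_n)=b^{Q^n}$. Let $\cE\subseteq\cF$ be the field generated by $K$ and the $b(z)$ with $b\in K$. A sequence $(a_n)$ in $K$ is \emph{admissible} if $a_n=\eta_n(z_n)$ for large $n$, where the $\eta_n$ belong to a finite subset of $\cE$. An admissible sequence has height $O(Q^n)$.

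Let $\cU$ be a nonprincipal ultrafilter on the positive integers. Take the ring of sequences in $K_w$ with $\lim_\cU Q^{-n}\ord a_n>-\infty$, and divide by the ideal where this limit is $+\infty$. The quotient $\cK$ is a field. The convergent Laurent series over $K_w$ embed into $\cK$ by $F\mapsto(F(z_n))$. In particular, $K_w$ and $\cF$ are subfields of $\cK$ that are linearly disjoint over $K$. The sequences in $K$ of height $O(Q^n)$ define another subfield $\cH$, which contains $K(z)$.

\begin{lem}\label{lem-free}
If $F_1,\dots,F_t\in\cF$ are algebraically independent over $K(z)$, then they are algebraically independent over $\cH$.
\end{lem}

\begin{proof}
Suppose that $f(F_1,\dots,F_t)=0$ with $0\ne f\in\cH[X_1,\dots,X_t]$. Fix $D$, and divide by $f$ with respect to a graded monomial order. This expresses each monomial in the $F_i$ of degree at most $D$ as an $\cH$-linear combination of $N_D=O(D^{t-1})$ of them, say $F^\beta$. Represent the finitely many coefficients by sequences in $K$. Their $n$-th terms lie in $L(\mathfrak D_n)$ for an effective divisor $\mathfrak D_n$ of $K$ of degree at most $c_DQ^n$.

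Fix $M$. The $K$-span of the series $z^jF^\alpha$ with $0\le j<M$ and $|\alpha|\le D$ has dimension $M\binom{D+t}{t}$. Choose a basis $R_i$ of it with distinct orders at $z=0$. Expressing $R_i$ in terms of the $F^\beta$ and using the chosen representatives, we obtain a sequence $R_{i,n}\in K_w$ that equals $(R_i(z_n))$ in $\cK$. So $\ord R_{i,n}=Q^n\ord_{z=0}R_i+O(1)$ for $\cU$-almost all $n$. For such $n$, if large, the elements $\pi^jR_{i,n}$ with $0\le j<Q^n/2$ have distinct valuations. They are therefore linearly independent over $\FF_Q$. They lie in
$$
\sum_\beta L\bigl(MQ^n\mathfrak D+\mathfrak D_n+\mathfrak D'\bigr)F^\beta(z_n),
$$
where $\mathfrak D$ is the polar divisor of $\pi$ and $\mathfrak D'\ge0$ does not depend on $n$. Comparing dimensions and letting $n\to\infty$ gives
$$
\tfrac12M\tbinom{D+t}{t}\le N_D\bigl(M\hgt(\pi)+c_D\bigr).
$$
Letting $M\to\infty$, we get $\binom{D+t}{t}\le2\hgt(\pi)N_D$. This is false for large $D$.
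\end{proof}

Let $\Gamma$ be a commutative algebraic group of matrices over $K$. Let $\gamma_n\in\Gamma(K)$, for $n\ge0$, have admissible entries and tend to $1$. For large $n$ we can write $\gamma_n=\eta_n(z_n)$, where each of the finitely many matrices $\eta_n$ occurs infinitely often. Then $\eta_n\in\Gamma(K\{z\})$ and $\eta_n(0)=1$. Put
$$
P=\prod_{j\ge0}\gamma_j,\qquad B_n=\prod_{j<n}\gamma_j,\qquad F_n(z)=\prod_{j\ge0}\eta_{n+j}(z^{Q^j}).
$$
We have $P=B_nF_n(z_n)$ for large $n$, and the entries of $B_n$ have height $O(Q^n)$.

\begin{prop}\label{prop-coset}
\textup{(1)} The Zariski closure $V$ of $P$ over $\kb$ is a coset of an algebraic subgroup of $\Gamma$.

\textup{(2)} If $P\in\Gamma(\kb)$, then the $F_n$ with $n$ large form a finite set and are algebraic over $K(z)$.
\end{prop}

\begin{proof}
Replace $K$ by its algebraic closure in $K(P)$. This changes none of $K_w$, $Q$ and $\pi$. Since $K_w/K$ is separable, $V$ is now a geometrically integral variety over $K$ with generic point $P$. Let $\Delta$ be its scheme-theoretic stabilizer. By faithfully flat descent, $V$ is the inverse image of a subvariety of the affine group $\Gamma/\Delta$. That subvariety has trivial stabilizer, and its generic point is the image of $P$. The images of the $\gamma_n$ again have admissible entries. So it suffices to assume that $\Delta$ is trivial, and to prove that $P$ is algebraic and that the conclusion of (2) holds.

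\emph{Step 1.} Fix $\cU$. Let $\eta^{(j)}$ be the value of $\eta_{n+j}$ for $\cU$-almost all $n$, and put $F=\prod_j\eta^{(j)}(z^{Q^j})\in\Gamma(K\{z\})$. Then $P=BF$ in $\Gamma(\cK)$, where $B=(B_n)\in\Gamma(\cH)$. We claim that $F$ is algebraic over $K(z)$.

We take algebraic closures inside $\overline\cK$. Let $Z$ be the Zariski closure of $F$ over $\overline{K(z)}$. By Lemma \ref{lem-free}, $F$ is still a generic point of $Z$ over $\overline\cH$. Hence $BZ\subseteq V$. Let $F'\in Z(\overline{K(z)})$ and $g=F^{-1}F'\in\Gamma(\overline\cF)$. Then $Pg=BF'\in V$. By linear disjointness, $P$ is a generic point of $V$ over $\overline\cF$. So $Vg=V$, which forces $g=1$ and proves the claim.

Let $f$ belong to the ideal of $V$. The numbers $f(B_nF(z_n))$ have bounded degree over $K$ and Weil height $O(Q^n)$, and they define the element $f(P)=0$ of $\cK$. By Liouville's inequality, they vanish for $\cU$-almost all $n$. Thus $\{n\mid B_nF(z_n)\in V\}\in\cU$.

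\emph{Step 2.} Since $\cU$ was arbitrary, finitely many of the sets found in Step 1 cover all large integers. Otherwise their complements would all belong to one nonprincipal ultrafilter. So for large $n$ there is $R_n$, in a fixed finite set of algebraic elements of $\Gamma(K\{z\})$ with constant term $1$, such that
$$
B_n':=B_nR_n(z_n)\in V(K_w).
$$
We have $B'_n\to P$ and $B'_{n+1}=B'_nJ_n(z_n)$, where $J_n(z)=\eta_n(z)R_{n+1}(z^Q)R_n(z)^{-1}$ ranges over a finite set.

Suppose that some $J\ne1$ occurs infinitely often, and write $J=1+bz^s+\cdots$ with $b\ne0$. Then $b\in\operatorname{Lie}\Gamma$ is defined over $K$. For $f$ in the ideal of $V$, and for the $n$ with $J_n=J$,
$$
0=f(B'_{n+1})-f(B'_n)=z_n^s\bigl(df_{B'_n}(B'_nb)+o(1)\bigr).
$$
Hence $df_P(Pb)=0$. As $P$ is generic, the invariant derivation defined by $b$ preserves the ideal of $V$. So $b\in\operatorname{Lie}\Delta=0$, a contradiction. Therefore $J_n=1$ for large $n$. It follows that $F_n=R_n$ and that $P=B'_n$ is algebraic.
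\end{proof}

\subsection{Transcendence of normalized gamma values}\label{subsec-transcendence}

Keep $w$ fixed. Choose $h\ge1$ such that $u(\fb):=\ang{[\fb]}_w^h$ lies in $k$ for all $\fb\in I$. This is possible because the class group of $A$ and the residue field of $w$ are finite. Then $\ord_\fp u(\fb)=h\ord_\fp\fb$ for every prime $\fp\in I^+$.

Irrational arguments bring in $p$-adic powers of algebraic one-units. For powers of a single unit, the following lemma goes back to \cite{AMP88}.

\begin{lem}\label{lem-powers}
If $\beta_1,\dots,\beta_r\in I\otimes\QQ_p$ are distinct modulo $I\otimes\QQ$, then representatives of the $\iota_w(\beta_i)$ are linearly independent over $\kb$.
\end{lem}

\begin{proof}
For a finitely supported family $s=(s_\fp)$ in $\ZZ_p$, write $u^s=\prod u(\fp)^{s_\fp}$. The map $s\mapsto u^s$ is injective. Indeed, suppose that $u^s=1$, and let $s'$ be an integer family with $s'\equiv s\bmod p^t$. Then $u^{s'}\in k\cap k_w^{p^t}=k^{p^t}$, so $p^t$ divides each $hs_\fp$. Since $t$ is arbitrary, $s=0$.

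Raise a supposed linear relation to a power of $p$ and absorb the algebraic factors. We obtain a linear relation among numbers $u^{s_1},\dots,u^{s_r}$, where no difference $s_i-s_j$ with $i\ne j$ is rational. If $s=\sum_ns(n)Q^n$ is the expansion in base $Q$, then $u^s=\prod_n(u^{s(n)})^{Q^n}$, and the factors form an admissible sequence. So the Zariski closure of $(u^{s_i})$ in $\mathbb{G}_m^r$ is a coset, by Proposition \ref{prop-coset}(1). The linear relation holds on the whole coset. By independence of characters, some quotient of two distinct coordinates is constant on it. Hence $u^s$ is algebraic for some $s=s_i-s_j$ with $i\ne j$.

Put $s^{[n]}=\sum_{l\ge0}s(n+l)Q^l$. The series $F_n$ attached to $u^s$ is the expansion of $u^{s^{[n]}}$. By Proposition \ref{prop-coset}(2) and injectivity, $s^{[n]}=s^{[n']}$ for some $n\ne n'$. Thus $s$ is rational, a contradiction.
\end{proof}

The factors $D(E,N)$ of a gamma value have height of order $Nq^N$, so they are not admissible. Their Taylor expansions behave better. For $a\in K_w^\times$ put
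$$
\cT(a)=a(\pi+X)/a(\pi)\in1+XK_w[[X]].
$$
For a power $M$ of $q$, let $\cT_M(a)$ be its class modulo $X^M$. This is a point of the commutative algebraic group $U_M$ of truncated series with constant term $1$. The homomorphism $\cT_M$ is continuous, kills $M$-th powers, and maps $K^\times$ into $U_M(K)$. It sends admissible sequences to admissible sequences, because hyperderivatives of order less than $M$ are linear over $K^M$. The first coefficient of $\cT$ is the logarithmic derivative, which was applied to gamma values in \cite{All96} and \cite{MY97}.

The proof of the next lemma uses the shtuka method of Thakur \cite{Tha93} and Anderson \cite{And94}. A more precise interpolation statement is conjectured in \cite{And06}.

\begin{lem}\label{lem-interpolation}
Let $\fm,\fo,E$ be as in \S\ref{subsubsec-ideals}, and let $K$ be sufficiently large. For all $r\ge0$ and $M$, the coefficients of $\cT_M(D(E,en+r))$ are admissible sequences in $n$.
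\end{lem}

\begin{proof}
Let $\cX/\Fq$ be the smooth projective curve of $k$, and $\xi\in\cX(k)$ its generic point. A superscript $(j)$ denotes the twist that raises coefficients to the power $q^j$. Thus $a(\xi^{(j)})=a^{q^j}$ for $a\in\Fq(\cX)=k$. The Lang isogeny of the generalized Jacobian of modulus $\fm$ is \'etale and surjective \cite[Chapters V and VI]{Ser88}. So if $K$ is large enough, there are a divisor $W$ on $\cX_K$ prime to $\fm$ and a function $f\equiv1\bmod\fm$ with
$$
\dv f=W^{(1)}-W+\xi-\fo.
$$

For large $N$, write $Y(E,N)=a_0+\Lambda$ with $\Lambda=L(E+N\fo-\fm)$. The Moore determinant of a basis of $\Lambda$ is nonzero, so there is a unique $\varphi\in a_0+\Lambda\otimes K$ vanishing at $\xi,\dots,\xi^{(N-1)}$. Write $\prod_{b\in\Lambda}(T+b)=\sum_{j\le N}c_jT^{q^j}$, where $c_N=1$. The functional $\varphi'\mapsto\sum c_j\varphi'(\xi^{(j)})$ vanishes on $\Lambda\otimes K$. Evaluating it at $\varphi$ and at $a_0$ gives $\varphi(\xi^{(N)})=D(E,N)$. Comparing divisors, we find $\varphi=ff^{(1)}\cdots f^{(N-1)}\psi_N$, where $\psi_N$ is the unique function with
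\begin{equation}\label{eq-system}
\psi_N\in L(E+W^{(N)}-W),\qquad\psi_N\equiv1\bmod\fm.
\end{equation}
Choose a separating function $t\in\Fq(\cX)$. Let $\lc_N$ denote the leading coefficient at $\xi^{(N)}$ with respect to the parameter $t-t(\xi^{(N)})$. Then
$$
D(E,N)=\lc_N(\psi_N)\prod_{j<N}\lc_N(f^{(j)}),\qquad\lc_N(f^{(j)})=\lc_{N-j}(f)^{q^j}.
$$
So $\cT_M$ kills the factors with $q^j\ge M$.

It remains to show that the other factors are admissible for $N=en+r$. Base change along the map $K\to\cE$, $b\mapsto b(z)^{q^r}$, turns $W$ and $\xi$ into a divisor $W'$ and a point $\xi'$ of $\cX_\cE$. These specialize to $W^{(N)}$ and $\xi^{(N)}$ at $z=z_n$. A nonzero element of $\cE$ has a finite nonzero value at $z_n$ for large $n$. Hence these specializations eventually lie in any given dense open subset of a model of $\cE$. On a suitable such subset, the Riemann--Roch space of $E+W'-W$ and the ranks of the linear system \eqref{eq-system} are preserved by specialization. So the system, with $W'$ in place of $W^{(N)}$, has a unique solution over $\cE$. Its leading coefficient at $\xi'$ is an element of $\cE$ whose value at $z_n$ is $\lc_N(\psi_N)$ for large $n$. In the same way, for fixed $j$, the leading coefficient of $f^{(j)}$ at $\xi'$ specializes to $\lc_N(f^{(j)})$.
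\end{proof}

\begin{prop}\label{prop-relation}
Let $P_i\in\CC_w^\times$ be a $\kb^\times$-multiple of $\Pi_w(\Phi_i)\iota_w(\beta_i)$, where $\Phi_i\in\cM$ and $\beta_i\in I\otimes\QQ_p$ for $1\le i\le r$. Suppose that $P_1=1$, that $\sum P_i=0$, and that any $r-1$ of the $P_i$ are linearly independent over $\kb$. Then every $\Phi_i$ is null.
\end{prop}

\begin{proof}
The hypotheses persist if all $P_i$ are raised to a power of $p$. For a suitable $K$, we may therefore assume that the components of $\Phi_i/h$ are $p$-integral and that
$$
P_i=c_i\,u^{s_i}\prod_{\fb\in I^+}u(\fb)^{\Phi_i(\fb)/h},\qquad c_i\in K^\times,
$$
with $u^{s_i}$ as in Lemma \ref{lem-powers}. Let $n_0\ge0$ be at least the degree of each divisor $E$ that occurs. Write $P_i=\prod_{n\ge0}a_{i,n}$, where for $n\ge1$ the factor $a_{i,n}$ collects the $\fb$ with $en\le\deg\fb-n_0<e(n+1)$. Then $a_{i,n}\to1$. By \eqref{eq-packet}, the product of the $u(\fb)$ over a packet is $u(E+N\fo)^{q^N}D(E,N)^h$. The exponents take finitely many values and matter only modulo $M$. So Lemma \ref{lem-interpolation} shows that $\cT_M(a_{i,n})\in U_M(K)$ is admissible.

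\emph{Step 1: each $\cT_M(P_i)$ is algebraic.} Elements $b\in K_w$ that are linearly independent over $\FF_Q$ have expansions $b(\pi+X)$ that are linearly independent over $K_w$. To see this, multiply by a power of $\pi$ to make the $b$ integral, scale a relation so that its coefficients are integral and one is a unit, and put $\pi=0$. It follows that
\begin{equation}\label{eq-taylor}
\sum_iP_i\,\cT(P_i)=0
\end{equation}
is, up to scalars, the only $\CC_w$-linear relation among the $\cT(P_i)$. The same is then true modulo $X^J$ for some power $J$ of $p$.

By Proposition \ref{prop-coset}(1), the Zariski closure of $(\cT_M(P_i))_i$ is a coset of a subgroup $\Delta_M\subseteq U_M^r$. Every point of this coset is a linearly dependent tuple with first entry $1$. The truncation maps $\Delta_{qM}\to\Delta_M$ are dominant, hence surjective on $\CC_w$-points. Suppose that some $\Delta_M$ is nontrivial. Then there is $(g_i)\ne1$ in $\varprojlim\Delta_M(\CC_w)$. Write $g_i=1+b_iX^s+\cdots$, where $b_1=0$ and not all $b_i$ vanish.

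The series $\cT(P_i)g_i^J$ satisfy a linear relation modulo $X^{(s+1)J}$. Reducing modulo $X^J$ shows that its coefficients are proportional to the $P_i$. Subtracting \eqref{eq-taylor}, we get
$$
\sum_iP_ib_i^J\,\cT(P_i)\equiv0\pmod{X^J}.
$$
So all the $b_i$ are equal, a contradiction. Hence every $\Delta_M$ is trivial, which proves Step 1.

\emph{Step 2: integrality at large primes.} Fix $i$ and $M$, and put $b_n=\prod_{j<n}a_{i,j}$. By Proposition \ref{prop-coset}(2), for large $n$ the coefficients of $\cT_M(b_n)$ are values at $z_n$ of finitely many series algebraic over $K(z)$. Let $\vartheta\in A$ be nonconstant. These series are also algebraic over $K(\vartheta(z))$. So there is a nonzero polynomial $R$ over $K$ such that their products with $R(\vartheta(z))$ are integral over $K[\vartheta(z)]$. Thus $R(\vartheta^{Q^n})\cT_M(b_n)$ is integral at all places of $K$ outside a finite set independent of $n$.

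Choose $L$ with $R(\vartheta^{q^j})\ne0$ for all $j\ge L$. For a prime $\fp$, define $n$ by $L\le en-\deg\fp<L+e$. Then
$$
\vartheta^{Q^n}\equiv\vartheta^{q^{en-\deg\fp}}\pmod\fp,
$$
and only $e$ elements occur on the right. Consequently, if $\deg\fp$ is large, $R(\vartheta^{Q^n})$ is a unit and $\cT_M(b_n)$ is integral at every place $\fP$ of $K$ above $\fp$.

\emph{Step 3: valuations.} For large $\deg\fp$, the place $\fP$ is unramified over $k$, and $\pi$ is regular at $\fP$ with $d\pi$ nonvanishing there. Then hyperderivatives preserve the local ring at $\fP$, and the derivative $t'$ of a uniformizer $t\in K$ at $\fP$ is a unit. If $p\nmid l$, then
$$
\cT(t^{lp^j})=1+l(t'/t)^{p^j}X^{p^j}+\cdots.
$$
So if $b\in K^\times$ and $\cT_M(b)$ is integral at $\fP$, then $M\mid\ord_\fP b$. Apply this to the element of $K^\times$ obtained from $b_n$ by reducing its $p$-adic exponents modulo $M$. For large $\deg\fp$ no multiple of $\fp^2$ occurs in $b_n$, and we obtain
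$$
\sum_{\substack{\fc\in I^+\\ \deg\fc<en+n_0-\deg\fp}}\Phi_i(\fp\fc)\equiv0\pmod M.
$$
If $L$ was chosen large enough, the ideals $\fc$ omitted from this sum fall, for each component of $\Phi_i$, into packets whose sizes are divisible by $M$. Hence $\Theta\Phi_i(\fp)\in M\ZZ_p$ for all $\fp$ of large degree. As $M$ is arbitrary, $\Phi_i$ is null.
\end{proof}

\subsection{The algebra isomorphism}\label{subsec-iso}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\cA$ be the free abelian group on the set $A_{(v)}\times\ZZ_p$. Choose provisional representatives of $G(x,y)$ and $S(x,y)$. Extend $\bP_w$, $G$, $S$ multiplicatively to $\cA$, and extend $\Phi_{x,y}$ additively. Let $\cR$ be the subgroup of those $\ba\in\cA$ for which $\bP_\infty(\ba)$ and $\bP_v(\ba)$ are both algebraic and
$$
\bP_\infty(\ba)\doteq\bP_v(\ba)G(\ba)S(\ba).
$$

We claim that, for either $w$, the numbers $\bP_w(\ba_i)$ are linearly independent over $\kb$ whenever the $\ba_i$ are distinct modulo $\cR$. Take a counterexample of minimal length, and translate it so that $\ba_1=0$. By \eqref{eq-gamma-ideal} and Proposition \ref{prop-relation}, the functions $\Phi_i$ attached to the $\ba_i$ are null. By Proposition \ref{prop-null}, there are $\beta_i\in I\otimes\QQ_p$ such that
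$$
\bP_{w'}(\ba_i)\doteq\Pi_{w'}(\Phi_i-\Phi_i^\circ)\,\iota_{w'}(\beta_i)\qquad\text{for both }w'=\infty,v.
$$
The first factor is algebraic by Proposition \ref{prop-gk}. Lemma \ref{lem-powers} now gives $i\ne j$ with $\beta_i-\beta_j\in I\otimes\QQ$. The maps $\iota_\infty$ and $\iota_v$ take the same algebraic value on this difference. So $\ba_i-\ba_j\in\cR$, again by Proposition \ref{prop-gk}. This contradiction proves the claim.

The quotient $\bP_\infty/(\bP_vGS)$ is a homomorphism $\cR\to\mu$. Since $\mu$ is divisible, it extends to $\cA$. We multiply the representatives of $G$ by this extension, so that $\bP_\infty=\bP_vGS$ holds exactly on $\cR$.

Consider the homomorphisms from the group algebra $\kb[\cA]$ to $\CC_\infty$ and to $\CC_v$ induced by $\bP_\infty$ and by $\bP_vGS$. Both vanish on the ideal generated by the elements $[\ba]-\bP_\infty(\ba)$ with $\ba\in\cR$. The quotient by this ideal is spanned by representatives of $\cA/\cR$, so the claim shows that the ideal is the kernel of both maps. The two images are therefore isomorphic, by a map that sends $\bP_\infty(x,y)$ to $\bP_v(x,y)G(x,y)S(x,y)$. It restricts to the required isomorphism.
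\end{proof}

\subsection{The polynomial ring}\label{subsec-polynomial}

The limit formula for $\cG_j(x)$ in the next proof is essentially Chang's Gross--Koblitz formula \cite{Cha25}. We give a short derivation in our normalization.

\begin{proof}[Proof of Proposition \ref{prop-polynomial}]
Put $m=d\ell$. For large $n$, the elements with $\ord_v\ge-n\ell$ in the set defining $g_j(x)$ form the set $v^{-n\ell}(x+A_{+,j+nm})$. Lemma \ref{lem-torsion} gives
$$
g_j(x)^{-1}=\Lim_v\prod_{a\in A_{+,j+nm}}(x+a).
$$
For $x=0$, $\ell=1$ and $0\le j<d$, this product is $v^{q^j(q^{nd}-1)/(q^d-1)}\prod_{i\le n}\prod_{a\in A_{+,j+id}}a^\flat$. So $g_j(0)\doteq g_j$ by \eqref{eq-thakur}.

In general, $g_j(0)/g_j(x)=\Lim_v(1+\Psi_{j+nm}(x))$, where $1+\Psi_N(x)=\prod_{a\in A_{+,N}}(1+x/a)$. Let $\tau$ be the $q$-th power map. Carlitz's formula $C_x=\sum_N\Psi_N(x)\tau^N$ holds for $x\in A$ \cite[Chapter 3]{Gos96}. By continuity, the $\Psi_N(x)$ are $v$-integral for $x\in A_{(v)}$, and the series $C_x$ so defined satisfies $C_xC_b=C_{bx}$ for $b\in A$. Take $b=v^\ell-1$, so that $C_b=\sum_{i\le m}b_i\tau^i\equiv\tau^m-1\bmod v$ and $b_m=1$. For large $n$,
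$$
\Bigl(\sum_{N<n}\Psi_N(x)\tau^N\Bigr)C_b=C_{bx}+\sum_{N<n\le N+i}\Psi_N(x)\,b_i^{q^N}\tau^{N+i}.
$$
Apply both sides to $\omega(z)$. The left side vanishes, the terms with $0<i<m$ tend to $0$, and $\omega(z)^{q^{N+m}}-z^{q^N}\to0$. Hence
$$
\sum_{n-m\le N<n}\Psi_N(x)z^{q^N}\longrightarrow-C_{bx}(\omega(z)).
$$
Multiplying by $z^{-q^j}$ and summing over $z\in\FF_{q^m}^\times$ gives $1+\Psi_{j+nm}(x)\to\cG_j(x)\ne0$.

Finally, for $x\notin A$, the set defining $s(x)$ is the complement of $v(v^{\ell-1}x+A)$ in $x+A$. This gives $s(x)\doteq\be(x)/\be(v^{\ell-1}x)$. For $x\in A$, the number $\lambda_\infty(A\setminus vA)$ is the product of the nonzero Carlitz $v$-torsion points, which is $\doteq v$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-sharp}]
All digits of $1/(1-q)$ are $1$. So $x^\flat$ times the monomial in question represents
$$
\Lim_w\prod_{a\in A,\ \deg a<n}(x+a)^\flat.
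$$
For $w=v$ this limit is $1$, by Lemma \ref{lem-convergence}.

For $w=\infty$, write $x=a_0+vx'$ with $a_0\in A$ and $\ord_vx'\ge0$. For large $n$, the product is the quotient of $\prod_{\deg a<n}(x+a)$ by $v^{q^{n-d}}\prod_{\deg a<n-d}(x'+a)$. Formula \eqref{eq-coset} is valid for every argument outside the lattice, so the limit is
$$
\be(x)/\be(x')=C_v(\be(x'))/\be(x').
$$
This is a nonconstant polynomial in $\be(x')$. Now we use the Carlitz analog of the Gelfond--Schneider theorem (\cite{Wad46}; see also \cite{Yu97}): two Carlitz logarithms of algebraic numbers that are linearly independent over $k$ are linearly independent over $\kb$. Applied to $\tilde\pi_A$ and $\tilde\pi_Ax'$, with $x'\in\kb\setminus k$, it shows that $\be(x')$ is transcendental.
\end{proof}

\begin{thebibliography}{CPTY10}

\bibitem[All96]{All96} J.-P. Allouche, \emph{Transcendence of the Carlitz--Goss gamma function at rational arguments}, J. Number Theory \textbf{60} (1996), 318--328.

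\bibitem[AMP88]{AMP88} J.-P. Allouche, M. Mend\`es France, and A. J. van der Poorten, \emph{Ind\'ependance alg\'ebrique de certaines s\'eries formelles}, Bull. Soc. Math. France \textbf{116} (1988), 449--454.

\bibitem[And94]{And94} G. W. Anderson, \emph{Rank one elliptic $A$-modules and $A$-harmonic series}, Duke Math. J. \textbf{73} (1994), 491--542.

\bibitem[And06]{And06} G. W. Anderson, \emph{A two-variable refinement of the Stark conjecture in the function field case}, Compos. Math. \textbf{142} (2006), 563--615.

\bibitem[ABP04]{ABP04} G. W. Anderson, W. D. Brownawell, and M. A. Papanikolas, \emph{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic}, Ann. of Math. \textbf{160} (2004), 237--313.

\bibitem[CPTY10]{CPTY10} C.-Y. Chang, M. A. Papanikolas, D. S. Thakur, and J. Yu, \emph{Algebraic independence of arithmetic gamma values and Carlitz zeta values}, Adv. Math. \textbf{223} (2010), 1137--1154.

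\bibitem[CWY24]{CWY24} C.-Y. Chang, F.-T. Wei, and J. Yu, \emph{$v$-adic periods of Carlitz motives and Chowla--Selberg formula revisited}, arXiv:2407.15024.

\bibitem[Cha25]{Cha25} T.-W. Chang, \emph{Geometric Gauss sums and Gross--Koblitz formula over function fields}, arXiv:2502.01109.

\bibitem[Cha26]{Cha26} T.-W. Chang, \emph{On special arithmetic gamma values and Thakur's Gauss sums: from $\infty$-adic to $v$-adic}, arXiv:2610.26398.

\bibitem[DM09]{DM09} S. Dasgupta and A. Miller, \emph{A Shintani-type formula for Gross--Stark units over function fields}, J. Math. Sci. Univ. Tokyo \textbf{16} (2009), 415--440.

\bibitem[Den00]{Den00} L. Denis, \emph{Ind\'ependance alg\'ebrique des d\'eriv\'ees d'une p\'eriode du module de Carlitz}, J. Austral. Math. Soc. Ser. A \textbf{69} (2000), 8--18.

\bibitem[Fer18]{Fer18} G. Fernandes, \emph{M\'ethode de Mahler en caract\'eristique non nulle: un analogue du th\'eor\`eme de Ku.~Nishioka}, Ann. Inst. Fourier \textbf{68} (2018), 2553--2580.

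\bibitem[Gos96]{Gos96} D. Goss, \emph{Basic structures of function field arithmetic}, Springer, 1996.

\bibitem[GK79]{GK79} B. H. Gross and N. Koblitz, \emph{Gauss sums and the $p$-adic $\Gamma$-function}, Ann. of Math. \textbf{109} (1979), 569--581.

\bibitem[Hay85]{Hay85} D. R. Hayes, \emph{Stickelberger elements in function fields}, Compositio Math. \textbf{55} (1985), 209--239.

\bibitem[LP77]{LP77} J. H. Loxton and A. J. van der Poorten, \emph{Arithmetic properties of certain functions in several variables III}, Bull. Austral. Math. Soc. \textbf{16} (1977), 15--47.

\bibitem[MY97]{MY97} M. Mend\`es France and J.-Y. Yao, \emph{Transcendence and the Carlitz--Goss gamma function}, J. Number Theory \textbf{63} (1997), 396--402.

\bibitem[Ser88]{Ser88} J.-P. Serre, \emph{Algebraic groups and class fields}, Springer, 1988.

\bibitem[Tha88]{Tha88} D. S. Thakur, \emph{Gauss sums for $\Fq[T]$}, Invent. Math. \textbf{94} (1988), 105--112.

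\bibitem[Tha91]{Tha91} D. S. Thakur, \emph{Gamma functions for function fields and Drinfeld modules}, Ann. of Math. \textbf{134} (1991), 25--64.

\bibitem[Tha93]{Tha93} D. S. Thakur, \emph{Shtukas and Jacobi sums}, Invent. Math. \textbf{111} (1993), 557--570.

\bibitem[Wad46]{Wad46} L. I. Wade, \emph{Transcendence properties of the Carlitz $\psi$-functions}, Duke Math. J. \textbf{13} (1946), 79--85.

\bibitem[Wei22]{Wei22} F.-T. Wei, \emph{Algebraic relations among special gamma values and the Chowla--Selberg phenomenon over function fields}, arXiv:2207.01165.

\bibitem[Wei26]{Wei26} F.-T. Wei, \emph{$v$-adic Chowla--Selberg formula over function fields}, arXiv:2609.23287.

\bibitem[Yu97]{Yu97} J. Yu, \emph{Analytic homomorphisms into Drinfeld modules}, Ann. of Math. \textbf{145} (1997), 215--233.

\end{thebibliography}

\end{document}
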